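# A Schwarz-lemma proof of the reproducing kernel thesis for finitely atomic Dirichlet spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chacón, Fricain and Shabankhah proved that, when $\mu$ is a finite sum of point masses, Carleson measures for the Dirichlet-type space $\mathcal D(\mu)$ can be recognized by testing on reproducing kernels. We give a one-page proof whose main step is division by a single Blaschke factor. It uses no formula for the kernels, no Nevanlinna–Pick theory and no invariant subspace theory. We also show that the companion kernel test for compactness is false as originally stated, and we prove a corrected version.

## 1. Introduction

Let $\mathbb D$ be the unit disc, $\mathbb T$ the unit circle, $dA$ normalized area measure, and $\|\cdot\|_2$ the norm of the Hardy space $H^2$. For $\lambda\in\mathbb T$ and $f$ holomorphic on $\mathbb D$, put
$$
\mathcal D_\lambda(f)=\int_{\mathbb D}|f'(z)|^2\,\frac{1-|z|^2}{|\lambda-z|^2}\,dA(z).
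$$
Fix $\mu=\sum_{j=1}^n\alpha_j\delta_{\lambda_j}$, with $\alpha_j>0$ and distinct $\lambda_j\in\mathbb T$. Richter's space $\mathcal D(\mu)$ [9] is the Hilbert space of all $f\in H^2$ with
$$
\|f\|^2:=\|f\|_2^2+\sum_{j=1}^n\alpha_j\mathcal D_{\lambda_j}(f)<\infty .
$$
Let $k_w$ be its reproducing kernel at $w\in\mathbb D$, and let $\hat k_w=k_w/\|k_w\|$. Set
$$
q(z)=\prod_{j=1}^n(z-\lambda_j),\qquad q_j(z)=\frac{q(z)}{z-\lambda_j}.
$$
A measure $\nu$ is a *Carleson measure* for a function space if that space embeds boundedly in $L^2(\nu)$.

**Theorem 1** (Chacón–Fricain–Shabankhah [5, Theorems 4.1 and 6.1]). *For a finite positive Borel measure $\nu$ on $\mathbb D$, the following are equivalent.*

- (a) *$\nu$ is a Carleson measure for $\mathcal D(\mu)$.*
- (b) $\sup_{w\in\mathbb D}\int|\hat k_w|^2\,d\nu<\infty$.
- (c) *$|q|^2\,d\nu$ is a Carleson measure for $H^2$.*

### Previous work

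The hard implication is (b)⇒(c). The proof in [5] first treats one atom, by computing with Sarason's explicit kernel [11]. It then passes to $n$ atoms using:

- Shimorin's theorem that $\mathcal D(\mu)$ has a complete Nevanlinna–Pick kernel;
- the McCullough–Trent theorem on projections onto invariant subspaces;
- the Richter–Sundberg–Aleman description of the invariant subspaces of $\mathcal D(\mu)$;
- a closed graph argument for a quotient of multipliers.

I know of no later published proof of this implication. Blandignères, Fricain, Gaunard, Hartmann and Ross [3] extended (a)⇔(c) to de Branges–Rovnyak spaces with rational non-extreme symbol. By Costara and Ransford [7], these include $\mathcal D(\mu)$ up to equivalence of norms. Renorming changes the kernels, however, so this does not address (b). The kernels of $\mathcal D(\mu)$ themselves were studied by Costara [6].

### What is new

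1. We prove Theorem 1 for all $n$ at once, without Sarason's formula or any of the four tools above. The point is that a Schwarz lemma reduces the required lower bound for $|\hat k_w(z)|$ to the case $z=w$, where one test function suffices.
2. We give a counterexample to the compactness criterion in [5, Theorem 7.2], and prove a replacement (Section 3). Statements and numbering from [5] refer to the arXiv version.

### Results used

The proof of Theorem 1 uses basic facts about $H^2$ and two classical results, both also used in [5]. Write
$$
s_w(z)=\frac1{1-\bar wz},\qquad \hat s_w=\sqrt{1-|w|^2}\,s_w,\qquad b_w(z)=\frac{z-w}{1-\bar wz}.
$$

**(RS)** (Richter–Sundberg [10].) *$\mathcal D_\lambda(f)<\infty$ if and only if $f=c+(z-\lambda)g$ with $c\in\mathbb C$ and $g\in H^2$. In that case $\mathcal D_\lambda(f)=\|g\|_2^2$.*

**(C)** (Carleson [4]; see [8] for this form.) *A finite positive measure $\sigma$ on $\mathbb D$ is a Carleson measure for $H^2$ if and only if $\sup_{w\in\mathbb D}\int|\hat s_w|^2\,d\sigma<\infty$.*

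## 2. Proof of Theorem 1

**Lemma 2.** *If $f\in\mathcal D(\mu)$ vanishes at $w\in\mathbb D$, then $f/b_w\in\mathcal D(\mu)$ and $\|f/b_w\|\le\|f\|$.*

*Proof.* Since $\|f/b_w\|_2=\|f\|_2$, it suffices to show $\mathcal D_\lambda(f/b_w)\le\mathcal D_\lambda(f)$ for each atom $\lambda$. Write $f=c+(z-\lambda)g$ by (RS). Using the orthogonal sum $H^2=\mathbb Cs_w\oplus b_wH^2$, write $g=\gamma s_w+b_wu$, so that $\|u\|_2\le\|g\|_2$. Then
$$
f-(z-\lambda)b_wu=c+\gamma(z-\lambda)s_w .
$$
The left side vanishes at $w$. The right side is a polynomial of degree at most one divided by $1-\bar wz$. Hence both equal $c'b_w$ for a constant $c'$. Thus $f/b_w=c'+(z-\lambda)u$, and (RS) gives $\mathcal D_\lambda(f/b_w)=\|u\|_2^2\le\|g\|_2^2=\mathcal D_\lambda(f)$. ∎

**Lemma 3.** *For all $z,w\in\mathbb D$,*
$$
|\hat k_w(z)|^2\ \ge\ (1-|z|^2)\,\|k_z\|^2\,|\hat s_w(z)|^2 .
$$

*Proof.* Let $f$ be the orthogonal projection of $k_z$ onto $\{k_w\}^\perp$. Then $f(w)=0$ and $f(z)=\langle f,k_z\rangle=\|f\|^2$. By Lemma 2,
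$$
\|f\|^2=|b_w(z)|\,|\langle f/b_w,k_z\rangle|\le|b_w(z)|\,\|f\|\,\|k_z\|,
$$
so $\|f\|\le|b_w(z)|\,\|k_z\|$. By Pythagoras,
$$
|\hat k_w(z)|^2=\|k_z\|^2-\|f\|^2\ge\bigl(1-|b_w(z)|^2\bigr)\|k_z\|^2 .
$$
Finally, $1-|b_w(z)|^2=(1-|z|^2)\,|\hat s_w(z)|^2$. ∎

*Proof of Theorem 1.* **(a)⇒(b)** holds because $\|\hat k_w\|=1$.

**(b)⇒(c).** Let $M=\max_{\mathbb T}\bigl(|q|^2+\sum_j\alpha_j|q_j|^2\bigr)$. By (RS), every $g\in H^2$ satisfies
$$
\|qg\|^2=\|qg\|_2^2+\sum_j\alpha_j\|q_jg\|_2^2\le M\|g\|_2^2. \tag{1}
$$
Taking $g=\hat s_z$ gives
$$
\frac{|q(z)|^2}{1-|z|^2}=|\langle q\hat s_z,k_z\rangle|^2\le M\|k_z\|^2. \tag{2}
$$
Together with Lemma 3, this yields
$$
|q(z)|^2\,|\hat s_w(z)|^2\le M\,|\hat k_w(z)|^2\qquad(z,w\in\mathbb D). \tag{3}
$$
Integrate (3) against $d\nu(z)$ and apply (C).

**(c)⇒(a).** Let $f\in\mathcal D(\mu)$. For each $j$, write $f=c_j+(z-\lambda_j)g_j$ by (RS). Then
$$
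\|g_j\|_2\le\alpha_j^{-1/2}\|f\|,\qquad |c_j|=|f(0)+\lambda_jg_j(0)|\le(1+\alpha_j^{-1/2})\|f\|.
$$
Multiplying Lagrange's interpolation identity $1=\sum_jq_j/q_j(\lambda_j)$ by $f$ gives
$$
f=Pf+q\,Gf,\qquad\text{where}\quad Pf=\sum_j\frac{c_j\,q_j}{q_j(\lambda_j)},\quad Gf=\sum_j\frac{g_j}{q_j(\lambda_j)}. \tag{4}
$$
By the preceding bounds, $\sup_{\mathbb D}|Pf|$ and $\|Gf\|_2$ are at most $C_\mu\|f\|$. So both $Pf$ and $q\,Gf$ have $L^2(\nu)$-norm at most a constant times $\|f\|$: the first because $\nu$ is finite, the second by (c). ∎

### Remarks and attribution

Lemma 2 is a special case of Richter and Sundberg's formula for inner factors [10]. We proved it directly so that the argument depends only on (RS).

Lemma 3 says that the kernel metric $(1-|\langle\hat k_z,\hat k_w\rangle|^2)^{1/2}$ is at most the pseudohyperbolic metric $|b_w(z)|$. The function $f$ in its proof is, up to normalization, the standard extremal function for this metric [2]. For one atom the inequality is implicit in [5, Section 5]. In general it can also be derived from the kernel representation of Aleman and Malman [1]. The contribution here is the observation that this elementary inequality and (2) already give (3), which is the estimate that Sections 5 and 6 of [5] are devoted to proving.

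Formula (4) also recovers the representation theorem [5, Theorem 3.1]: $f=p+qg$ with $\deg p<n$ and $\|g\|_2\le C_\mu\|f\|$. This representation is unique. Indeed, if $p/q\in H^2$, then $p$ vanishes at all $n$ points $\lambda_j$, so $p=0$.

## 3. Compact embeddings

This section is not needed for Theorem 1. In [5, Theorem 7.2] it is asserted that, for finite $\nu$, the embedding $\mathcal D(\mu)\subset L^2(\nu)$ is compact if and only if
$$
\lim_{w\to\zeta}\int|\hat k_w|^2\,d\nu=0\qquad\text{for every }\zeta\in\mathbb T\setminus\{\lambda_1,\dots,\lambda_n\}. \tag{5}
$$
The proof there checks the vanishing Carleson box condition at each boundary point separately, whereas compactness requires it uniformly. In fact (5) does not even imply boundedness.

**Example 4.** Let $\mu=\delta_1$, so that $q(z)=z-1$, and put
$$
z_m=(1-16^{-m})\,e^{i2^{-m}},\qquad \nu=\sum_{m\ge1}2^{-m}\delta_{z_m}.
$$
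Since $|z_m-1|\ge\sin 2^{-m}\ge2^{-m-1}$,
$$
\int|q\,\hat s_{z_m}|^2\,d\nu\ \ge\ \frac{2^{-m}|z_m-1|^2}{1-|z_m|^2}\ \ge\ 2^{m-3}.
$$
By (1), $\nu$ is therefore not a Carleson measure for $\mathcal D(\delta_1)$.

To verify (5), we use Sarason's formula [11] for this space:
$$
k_w(z)=\frac{1-\overline{B(w)}B(z)}{1-\bar wz},\qquad B(z)=\frac{(1-a)z}{1-az},\quad a=\frac{3-\sqrt5}2 .
$$
As $|B|\le1$ on $\mathbb D$, we have $|k_w(z)|\le2/|1-\bar wz|$. Fix $\zeta\in\mathbb T\setminus\{1\}$ and let $d=\inf_m|\zeta-z_m|>0$. If $|w-\zeta|<d/2$, then $|1-\bar wz_m|\ge d/2$ for all $m$, so $\int|k_w|^2\,d\nu\le16/d^2$. By (2), $\|k_w\|\to\infty$ as $w\to\zeta$. Hence (5) holds.

The remedy is to test along all sequences on which $\|k_w\|\to\infty$, including those that approach an atom. We use the standard compact form of (C): *the embedding $H^2\subset L^2(\sigma)$ is compact if and only if $\int|\hat s_w|^2\,d\sigma\to0$ as $|w|\to1$* (see [12, Chapter 9]).

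**Theorem 5.** *For a finite positive Borel measure $\nu$ on $\mathbb D$, the following are equivalent.*

- (a′) *$\mathcal D(\mu)$ embeds compactly in $L^2(\nu)$.*
- (b′) *$\int|\hat k_{w_m}|^2\,d\nu\to0$ for every sequence $(w_m)$ in $\mathbb D$ with $\|k_{w_m}\|\to\infty$.*
- (c′) *$H^2$ embeds compactly in $L^2(|q|^2\,d\nu)$.*

The equivalence (a′)⇔(c′) is [5, Theorem 4.3].

*Proof.* **(a′)⇒(b′).** Polynomials are dense in $H^2$, hence in $\mathcal D(\mu)$ by (4) and (1). For a polynomial $p$,
$$
|\langle p,\hat k_{w_m}\rangle|\le\frac{\sup_{\mathbb D}|p|}{\|k_{w_m}\|}\to0 .
$$
So $\hat k_{w_m}\to0$ weakly, and compactness gives (b′).

**(b′)⇒(c′).** It suffices to show that every sequence with $|w_m|\to1$ has a subsequence along which $\int|q\hat s_{w_m}|^2\,d\nu\to0$. If $\|k_{w_m}\|$ is unbounded, this follows from (b′) and (3).

Suppose instead that $\|k_{w_m}\|$ is bounded, and let $L=\sup_{\mathbb D}|q'|$. For $z,w\in\mathbb D$,
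$$
|q(z)|\le|q(w)|+L|z-w|\le|q(w)|+L|1-\bar wz|.
$$
Applying (2) at $w$, we get
$$
|q(z)\hat s_w(z)|\le\sqrt M\,\|k_w\|\,\frac{1-|w|^2}{|1-\bar wz|}+L\le2\sqrt M\,\|k_w\|+L .
$$
Thus the functions $q\hat s_{w_m}$ are uniformly bounded. They tend to $0$ pointwise on $\mathbb D$, so dominated convergence applies.

**(c′)⇒(a′).** By (4), the embedding is the sum of two linear maps into $L^2(\nu)$. The map $f\mapsto Pf$ is bounded and has finite rank. The map $f\mapsto q\,Gf$ is compact, by (c′) and the boundedness of $G:\mathcal D(\mu)\to H^2$. ∎
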